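\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\depth{\operatorname{depth}}
\def\conv{\operatorname{conv}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}

\title{Deep Faces and Weak $\eps$-Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lower bounds for simplicial depth yield weak $\eps$-nets for convex sets,
but these nets are exponentially large in the dimension $d$. We build nets
from faces of low-dimensional simplices instead. We prove that every finite
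subset of $\R^d$ has a net of size
$\eps^{-1}\exp O(\sqrt{d\ln(2d/\delta)\ln(2/\eps)})$ meeting
$K+\delta(K-K)$ for every convex set $K$ that contains an $\eps$ fraction of
the points. No enlargement of $K$ is needed for subsets of
$\{0,\ldots,Q\}^d$, with $Q$ in place of $1/\delta$, or for log-concave
measures. We give configurations showing that the square root cannot be
improved, and conjecture that it is correct for all point sets without
enlargement.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

A point lying in many of the simplices spanned by a sample $S$ in $\R^d$ is
a natural centre for $S$. The number of these simplices is Liu's
{\it simplicial depth} \cite{Liu90}. Deza, Huang, Stephen and Terlaky
\cite{DHST06} introduced a colourful version in order to bound the depth of
the deepest point from below. A principal use of such bounds is to build
{\it weak $\eps$-nets}, that is, sets of points meeting every convex set that
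contains an $\eps$ fraction of $S$. We ask how small these nets can be.

The known answers differ by a square root in the exponent. For fixed $d$,
the published upper bounds are close to $\eps^{-d}$ and the lower bounds are
close to $\eps^{-\sqrt{d/2}}$. For fixed $\eps$, the upper bounds are at
least exponential in $d$ and the lower bounds are exponential in $\sqrt d$.

We show that the square root is correct, in both regimes, once the precision
is limited. One may limit the input, by asking for integer coordinates of
polynomial size. Or one may allow any input and enlarge each convex set by a
polynomially small fraction of its own size. For fixed $\eps$ our nets remain
of size $2^{o(d)}$ with coordinates as large as $2^{o(d)}$, or with
enlargements as small as $2^{-o(d)}$. They consist of the barycentres of the
faces of random simplices with roughly $\sqrt d$ vertices. The main step is
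to show that such a simplex usually has a face whose barycentre is deep.

We do not settle the problem for arbitrary real point sets with no
enlargement, and we do not improve the known bounds in that case. The last
two sections explain the obstacle and state a conjecture and some questions.

\section{Definitions and Background}\label{se:defs}

\subsection{Depth}\label{se:depth}
A {\it sample} is a finite multiset $S$ in $\R^d$, which we identify with its
uniform probability measure. Let $c_d$ be the largest constant such that, for
every sample of $n$ points, some point of $\R^d$ lies in
$(c_d-o(1))\binom{n}{d+1}$ of the closed simplices that the sample spans.

We will work with halfspace depth, extended from points to convex sets. For
a Borel probability measure $\kappa$ and a non-empty compact convex set $D$,
put
\begin{equation}\label{eq:depth}
\depth_\kappa(D)=\inf\{\kappa(G) : G \text{ a closed halfspace containing } D\}.
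\end{equation}
This is an upper semicontinuous function of $D$, so the events below that
involve depth are measurable. A reader interested only in samples may take
all measures to be finitely supported.

For a tuple $X=(x_1,\ldots,x_m)$ and a non-empty $I\subseteq\{1,\ldots,m\}$,
let $b_I=|I|^{-1}\sum_{i\in I}x_i$. We call these points the {\it face
barycentres} of $X$, and write $Z(X)$ for the set of them.

\subsection{Weak Nets}\label{se:nets}
Fix a Borel probability measure $\mu$ on $\R^d$ and $0<\eps<1$. A compact
convex set $K$ is {\it heavy} if $\mu(K)\ge\eps$. A {\it weak $\eps$-net} is
a set meeting every heavy $K$. For a sample $S$ compactness is no
restriction, as we may replace $K$ by $\conv(K\cap S)$.

For $\delta\ge0$, the {\it $\delta$-enlargement} of $K$ is
\begin{equation}\label{eq:enl}
K^\delta=K+\delta(K-K).
\end{equation}
This operation is monotone in $K$ and commutes with affine maps. In any
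norm, $K^\delta$ lies within distance $\delta\operatorname{diam}K$ of $K$.
It also lies in the affine hull of $K$, and it is thin wherever $K$ is thin.

Let $W(d,\eps,\delta)$ be the least number such that, for every sample in
$\R^d$, some set of that size meets $K^\delta$ for all heavy $K$. The
classical problem is to find $W(d,\eps)=W(d,\eps,0)$. For an integer
$Q\ge1$, define $W_Q(d,\eps)$ like $W(d,\eps)$, with no enlargement, but only
for samples in $\{0,1,\ldots,Q\}^d$. The points of a net need not be
integral.

\subsection{Background}\label{se:background}
B\'ar\'any \cite{Bar82} deduced $c_d>0$ from his colourful Carath\'eodory
theorem. The attempt to sharpen this argument led to the two conjectures of
\cite{DHST06}, since proved by Sarrabezolles \cite{Sar15} and by Adiprasito
et al.\ \cite{ABP19}. Gromov \cite{Gro10} and Bukh, Matou\v sek and Nivasch
\cite{BMN10} proved, respectively, the two inequalities
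\begin{equation}\label{eq:cd}
\frac{2d}{(d+1)(d+1)!}\le c_d\le\frac{(d+1)!}{(d+1)^{d+1}}.
\end{equation}

Alon, B\'ar\'any, F\"uredi and Kleitman \cite{ABFK92} obtained weak nets by
repeatedly adding a deep point of a heavy set that has not yet been pierced.
This gives about $c_d^{-1}\eps^{-(d+1)}$ points, which is at least
exponential in $d$ whatever the value of $c_d$. For fixed $d$ the exponent
was lowered to $d$, up to logarithmic factors, by Chazelle et al.\
\cite{CEG95}, see also \cite{MW04}. Rubin \cite{Rub22,Rub26} lowered it to
about $d-\frac12$.

In the other direction, Matou\v sek \cite{Mat02} showed that
\begin{equation}\label{eq:mat}
W(d,1/50)=\Omega\big(e^{\sqrt{d/2}}\big).
\end{equation}
For fixed $d$ the best lower bound was for a long time of order
$\eps^{-1}\ln^{d-1}(1/\eps)$ \cite{BMN11}. Recently Bhore, Browne and Zheng
\cite{BBZ26} used a quadratic lift of a grid to prove, for $d\ge3$,
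\begin{equation}\label{eq:bbz}
W(d,\eps)=\Omega_d(\eps^{-\gamma_d}),\qquad \gamma_d=\sqrt{d/2}+O(1).
\end{equation}

The earlier construction closest to ours is the dimension-free weak net of
Adiprasito, B\'ar\'any, Mustafa and Terpai \cite{ABMT20}. They also use
simplices with few vertices. With $m$ vertices, their net comes within
Euclidean distance $O(\operatorname{diam}S/\sqrt m)$ of each heavy set. The
underlying selection lemma fails for general norms \cite{IK26}. Our error is
measured against $K$ itself, and it enters the exponent only through
$\sqrt{\ln(1/\delta)}$.

Two further ideas from elsewhere are related to our argument. Playing
averages of a few random elements against the size of a sumset is the method
of Croot and Sisask \cite{CS10}. Square root exponents for all-zero
submatrices appear in the work of Babai, Frankl and Simon \cite{BFS86} on set
disjointness, and of Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST24} on
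non-negative integer matrices of low rank.

\section{Piercing with Small Simplices}\label{se:piercing}

Draw $m$ independent points from $\mu$. With probability at least $\eps^m$
they all fall in a given heavy set $K$, and then so do their face
barycentres. This alone does not give a net, because $K$ is chosen after the
net and can be trimmed to avoid it. Trimming is expensive, however, if the
barycentres are deep in $K$. We will show that one of them usually has depth
about $Q^{-d/m}$, and that about $\eps^{-m}Q^{d/m}$ random simplices then
suffice. Balancing the two factors produces the square root.

\subsection{Preliminaries}\label{se:prelim}
We use the $\eps$-net theorem \cite{HW87,BEHW89} for halfspaces, which have
VC-dimension $d+1$.

\begin{lemma}\label{le:hw}
There is an absolute constant $C_0$ with the following property. Let
$\kappa$ be a Borel probability measure on $\R^d$, let $0<\eta\le1$, and draw
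at least $C_0d\eta^{-1}\ln(2/\eta)$ independent points from $\kappa$. With
probability at least $1/2$ they meet every closed halfspace of measure at
least $\eta$.
\end{lemma}

When this happens, the convex hull of the points meets every compact convex
$D$ with $\depth_\kappa(D)\ge\eta$. Otherwise strict separation would give a
closed halfspace containing $D$ and none of the points.

We also use the standard volume bound for coverings. If $E=-E$ is compact
and convex and $\lambda,\rho>0$, then $\lambda E$ is covered by at most
\begin{equation}\label{eq:cover}
(1+2\lambda/\rho)^d
\end{equation}
translates of $\rho E$. When $E$ is not full-dimensional, apply the bound in
its linear span.

The next lemma says that a small random tuple sees the scale of a measure in
all directions at once.

\begin{lemma}\label{le:scale}
Let $\ell=4m(d+1)$ and let $y_1,\ldots,y_\ell,x_1,\ldots,x_m$ be independent
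points from $\kappa$. Put $Y=\conv(y_1,\ldots,y_\ell)$ and $E=Y-Y$. With
probability at least $3/4$, every $x_i$ lies in $y_1+(d+1)E$.
\end{lemma}
\begin{proof}
Let $k\le d$ be the dimension of the affine hull of all $\ell+m$ points.
Among the sets of $k+1$ indices whose points span a simplex of largest
$k$-volume, choose one uniformly at random. By symmetry each index is chosen
with probability at most $(d+1)/(\ell+m)$. So with probability at least $3/4$
the chosen vertices $v_0,\ldots,v_k$ are all among the $y$'s. By maximality
and Cramer's rule, each $x_i$ equals $v_0+\sum_{j=1}^k a_j(v_j-v_0)$ with
$|a_j|\le1$. Hence $x_i\in v_0+kE\subseteq y_1+(d+1)E$.
\end{proof}

\subsection{A Peeling Argument}\label{se:peel}
Suppose that all face barycentres of a tuple have small depth, and that we
are told only the sum of the tuple. The sum determines the barycentre, and
hence a halfspace of small measure containing one of the points. Once that
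point is revealed we can subtract it from the sum and repeat. Every point is
thus confined to a set of small measure, although we were told only one sum.

To allow for approximate sums, fix $\kappa$, a number $\eta>0$ and a
non-empty compact convex set $B=-B$, possibly $B=\{0\}$. Call a tuple
{\it shallow} if $\depth_\kappa(b+2B)<\eta$ for each of its face barycentres
$b$. A non-empty subtuple of a shallow tuple is shallow.

\begin{lemma}\label{le:peel}
For $w\in\R^d$ and $j\ge1$, let $U_j(w)$ be the set of shallow $j$-tuples
whose sum lies in $w+B$. Then $\kappa^j(U_j(w))\le j!\,\eta^j$.
\end{lemma}
\begin{proof}
We use induction on $j$, and may assume that $U_j(w)$ is not empty. Fix one
of its tuples, with barycentre $b$, and a closed halfspace $G\supseteq b+2B$
with $\kappa(G)<\eta$. The sum of any tuple in $U_j(w)$ differs from $jb$ by
an element of $2B$. So its barycentre lies in $b+2B\subseteq G$, and at least
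one of its points lies in $G$. This proves the case $j=1$.

Let $j>1$. If the $i$th point of a tuple in $U_j(w)$ is $x$, the other
points form a tuple in $U_{j-1}(w-x)$. Summing over the $j$ possible
positions of a point in $G$ gives
$$\kappa^j(U_j(w))\le j\int_G\kappa^{j-1}(U_{j-1}(w-x))\,d\kappa(x)
\le j\,\eta\,(j-1)!\,\eta^{j-1}.\qedhere$$
\end{proof}

It remains to count the possible sums. We treat two cases together.

\smallskip
\noindent{\it The integer case.} All measures are supported on
$\{0,\ldots,Q\}^d$. Put $\delta=0$ and $A=Q+1$.

\smallskip
\noindent{\it The general case.} Measures are arbitrary and $0<\delta\le1$.
Put $A=9d/\delta$.

\smallskip
In either case, for an integer $m\ge1$ define
\begin{equation}\label{eq:eta}
\eta=\frac{1}{4m(mA)^{d/m}},\qquad
s=4m(d+1)+\big\lceil C_0d\eta^{-1}\ln(2/\eta)\big\rceil .
\end{equation}
Since $m!\le m^m$, this choice gives
\begin{equation}\label{eq:quarter}
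(mA)^d\,m!\,\eta^m\le4^{-m}\le1/4 .
\end{equation}

\begin{proposition}\label{pr:face}
In either case, let $X$ and $T$ be independent random tuples with laws
$\kappa^m$ and $\kappa^s$. With probability at least $1/4$, the set $Z(X)$
meets $(\conv T)^\delta$.
\end{proposition}
\begin{proof}
In the integer case take $B=\{0\}$. The sum of $X$ takes at most
$(mQ+1)^d\le(mA)^d$ values. By Lemma~\ref{le:peel} and (\ref{eq:quarter}),
$X$ is shallow with probability at most $1/4$. So with probability at least
$3/4$ some face barycentre has depth at least $\eta$. Independently, by
Lemma~\ref{le:hw}, $\conv T$ contains all such points with probability at
least $1/2$.

In the general case let $y_1,\ldots,y_\ell$ be the first $\ell=4m(d+1)$
points of $T$. Define $E$ as in Lemma~\ref{le:scale}, and put
$B=(\delta/2)E$. With probability at least $3/4$, the sum of $X$ lies in
$$\Sigma=my_1+m(d+1)E.$$
By (\ref{eq:cover}), $\Sigma$ is covered by at most
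$(1+4m(d+1)/\delta)^d\le(mA)^d$ translates of $B$. Condition on
$y_1,\ldots,y_\ell$, which fixes $B$ and $\Sigma$. By Lemma~\ref{le:peel} and
(\ref{eq:quarter}), the probability that $X$ is shallow and has its sum in
$\Sigma$ is at most $1/4$. Thus with probability at least $1/2$, some
$b\in Z(X)$ satisfies $\depth_\kappa(b+\delta E)\ge\eta$.

The remaining points of $T$ are independent of this event, and with
probability at least $1/2$ they satisfy the conclusion of Lemma~\ref{le:hw}.
Then $b+\delta E$ meets $\conv T$. As $E=-E\subseteq\conv T-\conv T$, we
get $b\in(\conv T)^\delta$.
\end{proof}

\subsection{From Deep Faces to Nets}\label{se:net}
There are too many heavy sets for a union bound. Instead we keep track of
the measure of the tuples that are not yet pierced. This is a randomized
form of the bookkeeping in \cite{ABFK92}.

\begin{proposition}\label{pr:net}
In either case, let $n=\lceil8\eps^{-m}(s\ln(1/\eps)+3)\rceil$. Draw
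$X_1,\ldots,X_n$ independently from $\mu^m$, and put
$N=Z(X_1)\cup\cdots\cup Z(X_n)$. With probability greater than $1/2$, the
set $N$ meets $K^\delta$ for every heavy $K$.
\end{proposition}
\begin{proof}
Call an $s$-tuple $T$ {\it good} if
$$\mu^m\{X : Z(X)\text{ meets }(\conv T)^\delta\}\ge\eps^m/8.$$
Let $K$ be heavy and let $\kappa$ be $\mu$ conditioned on $K$, so that
$\mu\ge\eps\kappa$. Put
$h(T)=\kappa^m\{X : Z(X)\text{ meets }(\conv T)^\delta\}$. By
Proposition~\ref{pr:face} the mean of $h$ under $\kappa^s$ is at least $1/4$.
Hence $h(T)\ge1/8$ on a set of $\kappa^s$-measure at least $1/8$, and every
such $T$ is good. It follows that
\begin{equation}\label{eq:good}
\mu^s\{T\in K^s : T\text{ is good}\}\ge\eps^s/8 ,
\end{equation}
where $K^s$ denotes the Cartesian power.

Now let $u$ be the $\mu^s$-measure of the good tuples $T$ for which $N$
misses $(\conv T)^\delta$. This number depends on $N$ but not on $K$. Its
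expectation is at most $(1-\eps^m/8)^n\le e^{-3}\eps^s$. By Markov's
inequality, $u<\eps^s/8$ with probability at least $1-8e^{-3}>1/2$. In that
case (\ref{eq:good}) shows that every heavy $K$ contains a tuple $T$ for
which $N$ meets $(\conv T)^\delta\subseteq K^\delta$.
\end{proof}

\subsection{Evaluating the Size}\label{se:size}
Write $L=\ln(2/\eps)$, and let $C$ denote absolute constants. Since
$\eta^{-1}\ge4m$, we have $s\le Cd\eta^{-1}\ln(2/\eta)$. So for every
$m\ge1$, the net of Proposition~\ref{pr:net} satisfies
\begin{equation}\label{eq:size}
|N|\le2^mn\le C\,d\,m\,L\,\ln(2/\eta)\cdot(2/\eps)^m\,(mA)^{d/m}.
\end{equation}

\begin{theorem}\label{th:upper}
Let $\mu$ be a Borel probability measure on $\R^d$, and let $0<\eps<1$ and
$0<\delta\le1$. There is a set of at most
\begin{equation}\label{eq:gen}
\frac{C}{\eps}\exp\Big(3\sqrt{d\,\ln(9d^2/\delta)\,\ln(2/\eps)}\Big)
\end{equation}
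points meeting $K^\delta$ for every heavy $K$. If $\mu$ is supported on
$\{0,\ldots,Q\}^d$, it has a weak $\eps$-net of size at most
\begin{equation}\label{eq:int}
\frac{C}{\eps}\exp\Big(3\sqrt{d\,\ln(d(Q+1))\,\ln(2/\eps)}\Big).
\end{equation}
Here $C$ is an absolute constant.
\end{theorem}
\begin{proof}
Put $\Lambda=d\ln(dA)$ and $m=\lceil\sqrt{\Lambda/L}\,\rceil$. Then
$$(2/\eps)^m=e^{mL}\le(2/\eps)\,e^{\sqrt{\Lambda L}}.$$
If $m\le d$, then $m^{d/m}\le d^{d/m}$. If $m=dv$ with $v>1$, then
$m^{d/m}=(dv)^{1/v}\le2d$. In both cases
$$(mA)^{d/m}\le2d\,e^{\Lambda/m}\le2d\,e^{\sqrt{\Lambda L}}.$$
Because $\Lambda\ge d\ln2$ and $L\ge\ln2$, each of $d$, $m$, $L$ and
$\ln(2/\eta)$ is at most $C\Lambda L$. So (\ref{eq:size}) gives
$$|N|\le C(\Lambda L)^5\eps^{-1}e^{2\sqrt{\Lambda L}}
\le C'\eps^{-1}e^{3\sqrt{\Lambda L}}.$$
Substituting the two values of $A$ gives (\ref{eq:gen}) and (\ref{eq:int}).
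\end{proof}

\begin{remark}\label{re:fixed}
Let $d$ and $c>0$ be fixed, and suppose $Q\le\eps^{-c}$ or
$\delta\ge\eps^c$. Taking $m=\lceil\sqrt{cd}\,\rceil$ in (\ref{eq:size})
gives nets of size $O(\eps^{-2\sqrt{cd}-1}\ln^2(2/\eps))$.
\end{remark}

\subsection{Log-concave Measures}\label{se:logconcave}
The enlargement can be removed whenever heavy sets can be shrunk slightly
without losing much measure. This is so for Gaussian measures, for the
uniform measure on any convex body, and more generally in the following case.

\begin{corollary}\label{co:logconcave}
Every probability measure on $\R^d$ with a log-concave density has a weak
$\eps$-net of size
$\eps^{-1}\exp O\big(\sqrt{d\ln(2d)\ln(2/\eps)}\big)$.
\end{corollary}
\begin{proof}
Let $K$ be heavy, let $\kappa$ be $\mu$ conditioned on $K$, and let $f$ be
the log-concave density of $\kappa$, with $f=0$ outside $K$. Integrating
$f((x+x_0)/2)\ge\sqrt{f(x)f(x_0)}$ over $x$ gives
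$\sqrt{f(x_0)}\int\sqrt f\le2^d$. So $M=\sup f$ is finite and
$\sqrt M\int\sqrt f\le2^d$. Therefore
$$\kappa\{f<e^{-4d}M\}\le e^{-2d}\sqrt M\int\sqrt f\le(2/e^2)^d<1/2.$$
Let $D\subseteq K$ be the closure of $\{f\ge e^{-4d}M\}$. It is a convex
body with $\kappa(D)\ge1/2$. Translate so that its centroid, with respect to
volume, is the origin. Then $f(0)\ge e^{-4d}M$. Minkowski's inclusion
$-D\subseteq dD$ gives $D-D\subseteq(d+1)D$.

Put $t=1/(8d)$ and $K'=(1-t)D$. By log-concavity,
$$f((1-t)x)\ge f(x)^{1-t}f(0)^t\ge e^{-4dt}f(x).$$
Hence $\kappa(K')\ge(1-t)^de^{-1/2}\kappa(D)\ge1/4$, and so
$\mu(K')\ge\eps/4$. For $\delta=t/(d+1)$ we have
$(K')^\delta\subseteq(1-t)D+tD=D\subseteq K$. Now apply (\ref{eq:gen}) with
this $\delta$ and with $\eps/4$ in place of $\eps$.
\end{proof}

\begin{remark}\label{re:gauss}
For $\eps=1/10$ the exponent is optimal up to a factor $O(\sqrt{\ln d})$, by
a Gaussian version of the argument of \cite{Mat02}. Let $\mu$ be the standard
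Gaussian measure and suppose $|N|\le e^{\sqrt d/2}/20$. For a random unit
vector $\theta$, the halfspace $\{\langle\theta,x\rangle\ge1\}$ contains a
given point of norm less than $d^{1/4}$ with probability at most
$e^{-\sqrt d/2}$, by the usual bound for spherical caps \cite{Bal97}. So for
some $\theta$ it misses all such points of $N$. Each other point of $N$ lies
in a closed halfspace of measure at most $e^{-\sqrt d/2}$. Removing these
halfspaces leaves a convex set that misses $N$ and has measure greater than
$0.15-0.05$. It contains a heavy compact convex set.
\end{remark}

\subsection{Configurations that Need Large Nets}\label{se:cons}
We now check that lower bounds of the type (\ref{eq:mat}) and (\ref{eq:bbz})
hold with small integer coordinates and survive enlargement. The counting in
the next lemma follows \cite{BBZ26}.

Let $S$ be a sample in $\R^d$, and let $\F$ be a finite indexed family of
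affine functions taking integer values in $[0,R]$ on $S$, where $R\ge1$. Call
$(x,f)\in S\times\F$ a {\it zero} if $f(x)=0$. Let $J$ be the number of
zeros, and let $\rho$ be the largest size of a product $V\times\G$ that
consists entirely of zeros.

\begin{lemma}\label{le:lower}
Suppose that each $f\in\F$ vanishes on at least $2\eps|S|$ points of $S$,
and let $0\le\delta<1/(dR)$. If $N$ meets $K^\delta$ for every heavy $K$,
then $|N|\ge J/(2\rho)$.
\end{lemma}
\begin{proof}
For $z\in N$ let $\G_z=\{f\in\F : f(z)=0\}$, and let $V_z$ consist of the
points of $S$ at which all members of $\G_z$ vanish. Say that $z$
{\it covers} the zeros in $V_z\times\G_z$. If $|N|<J/(2\rho)$, fewer than
half of all zeros are covered. So for some $f$, the multiset $U$ of points
$x$ such that $(x,f)$ is an uncovered zero has more than $\eps|S|$ elements.

Then $K=\conv U$ is heavy, and some $z\in N$ has the form
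$y+\delta(y'-y'')$ with $y,y',y''\in K$. In particular $f\in\G_z$. The
functions in $\G_z$ vanish at $z$, so they span a space of dimension at most
$d$. Choose a basis among them and let $g$ be its sum. On $S$, the function
$g$ takes integer values in $[0,dR]$ and vanishes exactly on $V_z$. Since
$g(z)=0$, we have $g(y)\le\delta dR<1$. Thus $g(x)<1$, and so $g(x)=0$, for
some $x\in U$. Then $z$ covers $(x,f)$, a contradiction.
\end{proof}

From $(S,\F)$ we can form its {\it $t$th power}, with sample $S^t$ in
$\R^{dt}$ and functions $f_1(x_1)+\cdots+f_t(x_t)$. This multiplies $R$ by
$t$, and raises $J$ and the fraction of zeros to the power $t$. A product of
zeros projects to a product of zeros in each factor, so the new value of
$\rho$ is at most $\rho^t$.

Our first configuration is a product of simplices. Its zeros form an
instance of set disjointness, as in \cite{BFS86}.

\begin{proposition}\label{pr:cube}
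Let $d\ge4$, $\eps\le1/8$ and $0\le\delta<d^{-3/2}$. Then both $W_1(d,\eps)$
and $W(d,\eps,\delta)$ are at least $4^{\lfloor\sqrt d\rfloor}/8$.
\end{proposition}
\begin{proof}
Let $b=\lfloor\sqrt d\rfloor$. Take the $b$ standard unit vectors of $\R^b$
and the $b$ coordinate functions. Here $R=1$, $J=b(b-1)$ and $\rho\le b^2/4$.
The $b$th power can be placed in $\{0,1\}^d$. It has $R=b$, and each function
vanishes on a fraction $(1-1/b)^b\ge1/4$ of the points. Moreover
$J/\rho\ge4^b(1-1/b)^b\ge4^{b-1}$. Apply Lemma~\ref{le:lower}.
\end{proof}

The second configuration is the lifted grid of \cite{BBZ26}, without their
shift. Write $[q]=\{1,\ldots,q\}$. Take the points
$(x,y)\in[q]^k\times[(k+1)q^2]$, and map each to the vector of all monomials
of degree one and two in its $k+1$ coordinates. The image lies in dimension
$(k+1)(k+4)/2$. The functions
$$(y-\langle a,x\rangle-b)^2,\qquad a\in[q]^k,\quad b\in[q^2],$$
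are affine in the lifted coordinates. Their values and the lifted
coordinates are at most $R_0=(k+1)^2q^4$. Each function vanishes at exactly
$q^k$ points, which is a fraction $R_0^{-1/2}$ of the sample. So
$J=q^{2k+2}$.

Consider a non-empty product of zeros $V\times\G$. The points of $V$ are
determined by their $x$-parts, which span a flat of some dimension $j$. The
members of $\G$ are determined by their vectors $a$, which lie in a flat of
dimension $k-j$. A flat of dimension $j$ contains at most $q^j$ points of
$[q]^k$, so $|V|\,|\G|\le q^k$. Hence
\begin{equation}\label{eq:grid}
J/\rho\ge q^{k+2}.
\end{equation}

\begin{proposition}\label{pr:grid}
There is an absolute constant $Q_0$ with the following property. If
$Q\ge\max(d^2,Q_0)$ and $Q^{-d/5}\le\eps\le1/Q$, then both $W_Q(d,\eps)$ and
$W(d,\eps,Q^{-3})$ are at least
$$\tfrac12\exp\Big(\tfrac1{15}\sqrt{d\,\ln Q\,\ln(1/\eps)}\Big).$$
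\end{proposition}
\begin{proof}
Let $t=\lfloor\ln(1/\eps)/\ln Q\rfloor$, so that $1\le t\le d/5$. Let
$k\ge1$ be the largest integer with $t(k+1)(k+4)/2\le d$. Then
$(k+1)^2\le2d\le2\sqrt Q$. Since $k+5\le2(k+2)$, maximality gives
$t(k+2)^2>d$. Put $q=\lfloor(\sqrt Q/2)^{1/4}\rfloor$. Then $R_0\le Q$, and
$q\ge Q^{1/10}$ if $Q_0$ is large enough.

The $t$th power of the lifted grid can be placed in $\{0,\ldots,Q\}^d$. Each
of its functions vanishes on a fraction at least
$Q^{-t/2}\ge2Q^{-t}\ge2\eps$ of the points. Also $dR\le d^2Q<Q^3$. By
Lemma~\ref{le:lower} and (\ref{eq:grid}), both quantities are at least
$$\tfrac12\,q^{(k+2)t}\ge\tfrac12\exp\big(\tfrac1{10}\sqrt{dt}\,\ln Q\big).$$
It remains to note that $t\ge\ln(1/\eps)/(2\ln Q)$ and $10\sqrt2<15$.
\end{proof}

\section{Conclusions}\label{se:conclusions}

We can now compare Theorem~\ref{th:upper} with the configurations of
Section~\ref{se:cons}.

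\subsection{Bounds for Weak Nets}
Our main result is that, at limited precision, the two sides agree up to a
constant factor in the exponent, or a factor $O(\sqrt{\ln d})$ when $\eps$ is
fixed.

\begin{theorem}\label{th:main}
\

\noindent{\rm(i)} Fix $\eps\le1/8$ and $c\ge2$. For $d\ge4$, $1\le Q\le d^c$
and $d^{-c}\le\delta<d^{-3/2}$, both $W_Q(d,\eps)$ and $W(d,\eps,\delta)$ lie
between
$$4^{\lfloor\sqrt d\rfloor}/8\qquad\text{and}\qquad e^{O(\sqrt{d\ln d})}.$$

\noindent{\rm(ii)} Fix $d\ge5$ and let $Q=\lfloor\eps^{-2}\rfloor$. As
$\eps\to0$,
$$\sqrt{d/2}-1\le\frac{\ln W_Q(d,\eps)}{\ln(1/\eps)}\le4\sqrt{d/2}+1+o(1).$$

\noindent{\rm(iii)} For $Q\ge\max(d^2,Q_0)$ and $Q^{-d/5}\le\eps\le1/Q$, both
$\ln W_Q(d,\eps)$ and $\ln W(d,\eps,Q^{-3})$ are
$$\Theta\Big(\sqrt{d\,\ln Q\,\ln(1/\eps)}\Big),$$
with absolute implied constants.
\end{theorem}
\begin{proof}
Part (i) combines Theorem~\ref{th:upper} and Proposition~\ref{pr:cube}. Part
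(iii) combines Theorem~\ref{th:upper} and Proposition~\ref{pr:grid}. There
the factor $1/\eps$ is absorbed, because $\ln(1/\eps)\le d\ln Q$.

The upper bound in (ii) is Remark~\ref{re:fixed} with $c=2$. The lower bound
is essentially that of \cite{BBZ26}. Take the lifted grid with the largest
$k$ such that $(k+1)(k+4)/2\le d$, and with
$q=\lfloor(2\eps(k+1))^{-1/2}\rfloor$. Then $R_0\le(2\eps)^{-2}$ and
$k+2>\sqrt{2d}-3/2$. Lemma~\ref{le:lower} and (\ref{eq:grid}) give
$W_Q(d,\eps)\ge q^{k+2}/2=\Omega_d(\eps^{-(k+2)/2})$.
\end{proof}

These bounds restrict any attempt to improve (\ref{eq:mat}) or
(\ref{eq:bbz}). For fixed $\eps$, an integer sample needing nets of size
$2^{\Omega(d)}$ must have coordinates of size $2^{\Omega(d)}$. Any sample
needing such nets stops needing them after an enlargement by $2^{-o(d)}$.

Our method does not reach $W(d,\eps)$ itself. Take $n$ points on the moment
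curve and $m\le d/2$. Any $m$ of the points span a face of the convex hull,
so all their face barycentres have depth at most $m/n$. Thus
Proposition~\ref{pr:face} has no analogue with $\delta=0$ and unrestricted
coordinates. This is an obstacle to the construction and not a lower bound
for nets, and we expect the square root to persist.

\begin{conjecture}\label{co:main}
There is an absolute constant $c$ such that
$W(d,\eps)=O_d(\eps^{-c\sqrt d})$ for each fixed $d$. For each fixed
$\eps\le1/8$, we have $W(d,\eps)=\exp(d^{1/2+o(1)})$.
\end{conjecture}

\section{Open Questions}

When $\delta=0$, the proof of Lemma~\ref{le:lower} uses only that the
functions are non-negative on $S$. So a non-negative real matrix of rank at
most $d$, with at least a $2\eps$ fraction of zeros in each row, has an
all-zero submatrix occupying a fraction at least $\eps/W(d,\eps)$ of its
entries. Conjecture~\ref{co:main} would therefore give a positive answer to
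the following.

\begin{question}\label{q:matrix}
Suppose that at least half the entries in each row of a non-negative real
matrix of rank $d$ are zero. Must it have an all-zero submatrix occupying a
fraction $\exp(-d^{1/2+o(1)})$ of its entries?
\end{question}

Bounds of this type for integer matrices with small average entry are proved
in \cite{HMST24}. The version without non-negativity is connected to the
log-rank conjecture \cite{SS22}.

Two gaps remain even at limited precision. In Theorem~\ref{th:main}(i) with
$Q=1$, the logarithm comes from counting the sums of $m$ points.

\begin{question}\label{q:log}
For fixed $\eps$, is $W_1(d,\eps)=e^{O(\sqrt d)}$? Does the same bound hold
for all log-concave measures?
\end{question}

\begin{question}\label{q:const}
For large $d$, the exponents in Theorem~\ref{th:main}(ii) differ by a factor
of $4$. What is the correct multiple of $\sqrt d$?
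\end{question}

Finally, our nets are random, and we have no efficient way to certify one.

\begin{question}\label{q:det}
Can nets of the sizes in Theorem~\ref{th:upper} be constructed
deterministically, in time polynomial in those sizes and in the length of
the input?
\end{question}

\end{document}
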